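\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb Z}
\newcommand\Prob{\mathbb P}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Bilipschitz inequivalence by counting]{A counting proof of bilipschitz inequivalence for higher rank lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bilipschitz equivalence, quasi-isometric rigidity, Diestel-Leader graphs, lamplighter groups}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dymarz, Peng and Taback that the quasi-isometric graphs $DL_d(q)$ and $DL_d^k(q)$ are not bilipschitz equivalent when some prime divides $k$ but not $q$. The original proof depends on a description of quasi-isometries obtained by coarse differentiation. We prove the necessary rigidity by counting in finite boxes, with one argument for all $d\geq 2$.
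\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the main theorem of Dymarz, Peng and Taback \cite{DPT}. The theorem compares the Diestel-Leader graph $DL_d(q)$, which lies in a product of $d$ trees, with a graph $DL_d^k(q)$ that retains only every $k$-th level of the first tree. Both are defined in Section \ref{sec:groups}. The case $d=2$ is that of the lamplighter groups and is due to Dymarz \cite{Dy}.

\begin{theorem}[\cite{DPT}, Theorem 1.2]\label{thm:main}
Let $d,q\geq 2$ and $k\geq 1$. The graphs $DL_d^k(q)$ and $DL_d(q)$ are quasi-isometric. If $k$ has a prime factor that does not divide $q$, they are not bilipschitz equivalent.
\end{theorem}

\begin{corollary}[\cite{DPT}, Corollary 1.3]\label{cor:main}
For every $n\geq1$, some group of type $F_n$ is not bilipschitz equivalent to one of its finite index subgroups, although the two are quasi-isometric.
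\end{corollary}

The hard part of the proofs in \cite{Dy,DPT} is the fact that a quasi-isometry of $DL_d(q)$ preserves the tree factors and their height functions, up to a permutation and a bounded error. For $d=2$ this is a theorem of Eskin, Fisher and Whyte \cite{EFW1,EFW2}, proved by coarse differentiation. For larger $d$, the appendix of \cite{DPT} outlines how to adapt Peng's work on solvable Lie groups \cite{P}. The argument then continues with measure-linear boundary maps and uniformly finite homology.

We prove this rigidity from the definitions (Propositions \ref{prop:product} and \ref{prop:height}), and then obtain Theorem \ref{thm:main} by counting boxes. There is no coarse differentiation, no boundary map and no homology, and no outside result is used. We know of no earlier proof of the theorem that avoids coarse differentiation. For the corollary we quote the construction of the groups from \cite{BNW}.

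Throughout, a graph is identified with its vertex set, carrying the path metric. A map $f$ between connected graphs is a \emph{quasi-isometry} if it is Lipschitz and there is a Lipschitz map $g$ in the other direction such that $gf$ and $fg$ move points a bounded distance. It is a \emph{bilipschitz equivalence} if it is also bijective.

Burago and Kleiner \cite{BK} and McMullen \cite{M} separated these two notions for nets in the plane, while Whyte \cite{W} showed that they give the same classification of nonamenable groups. Genevois and Tessera \cite{GT} separated them using lamplighters over one-ended groups. A recent preprint of Burago \cite{Bu} does so with nilpotent groups, which gives another route to Corollary \ref{cor:main}. These examples do not include the graphs of Theorem \ref{thm:main}. Height rigidity for a large class of solvable Lie groups is obtained in \cite{O}, using ergodic theory and reduced cohomology.

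Several of our ingredients have been used before. The boxes and their vertex count come from \cite{EFW1,DPT}, and comparing volumes under a quasi-isometry is a basic tool of \cite{EFW1,EFW2}. That boxes are hard to cut when $d=2$ is shown by Hume, Mackay and Tessera \cite{HMT}, and is applied to coarse separation by Bensaid, Genevois and Tessera \cite{BGT}. Cutting a graph over a median of its image in a tree is standard in the study of separation; see \cite{BST}. Our last count is a finite form of the divisibility obstruction found in \cite{Dy}. The new observation is that such a cut must be concentrated near the corners of a box, and that this forces rigidity.

\section{Groups and geometry}\label{sec:groups}

\subsection{Diestel-Leader graphs}
Let $T$ be the $(q+1)$-regular tree, with a height function $h:T\to\Z$ for which every vertex $v$ has one \emph{parent}, of height $h(v)-1$, and $q$ \emph{children}, of height $h(v)+1$. A vertex counts as its own ancestor and descendant. Any two vertices have a common ancestor, and a ball of radius $r$ has at most $(q+2)^r$ vertices.

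\begin{observation}\label{obs:tree}
If a sequence in $T$ has steps of length at most $K$ and all its terms have height at least $n+K$, then all its terms have the same ancestor at height $n$.
\end{observation}

Indeed, the geodesics joining consecutive terms stay at heights at least $n$.

The Diestel-Leader graph is
$$X=DL_d(q)=\{x\in T^d \mid h(x_1)+\cdots+h(x_d)=0\},$$
where an edge replaces one coordinate by its parent and another by one of its children. We write $h_i(x)=h(x_i)$. The maps $x\mapsto x_i$ are $1$-Lipschitz, and permutations of the coordinates are automorphisms of $X$.

The graph $X^k=DL_d^k(q)$ has vertex set $\{x\in X\mid h_1(x)\in k\Z\}$. Two of its vertices are adjacent if they are adjacent in $X$, or if they are the ends of a path of $k$ edges in $X$ along which $h_1$ increases at every step.

\subsection{Diestel-Leader groups and their finite index subgroups}\label{sec:BNW}
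The following results of Bartholdi, Neuhauser and Woess \cite[Section 3 and Corollary 4.5]{BNW} are needed only for Corollary \ref{cor:main}. If $q\geq d-1$ is prime, then $X$ is a Cayley graph of a group $\Gamma_d(q)$ of type $F_{d-1}$, in such a way that $h_1:\Gamma_d(q)\to\Z$ is a homomorphism. The vertices of $X^k$ therefore form a subgroup $\Gamma_d^k(q)$ of index $k$.

\medskip

\emph{Sketch of the proof of Theorem \ref{thm:main}.} Let $f_j:X\to T$ be one coordinate of a quasi-isometry of $X$. A volume comparison shows that a fiber of $f_j$ contains very little of the inner part of a box. A box has $d$ corners, and independent random points of two corners can be joined by a path that runs quickly into the inner part. At least half of these paths must pass close to the fiber over a median, and nearly all that do so, do so near an endpoint. It follows that $f_j$ spreads out at most one corner. Every corner is spread out by some $f_j$, so we get a permutation matching corners with trees. The distribution of the spread-out image hardly changes as the box grows, and this gives rigidity. Finally, a bilipschitz equivalence $X\to X^k$ must fill about $1/k$ of a large box with a whole number of slightly smaller boxes, so $k$ divides a power of $q$.

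\section{Boxes and their corners}\label{sec:boxes}

Let $\Delta_L=\{t\in\Z_{\geq0}^d\mid t_1+\cdots+t_d=L\}$, and let $e_1,\dots,e_d$ be the standard basis of $\Z^d$.

\begin{definition}
Let $b_1,\dots,b_d\in T$ and suppose that $L=-\sum h(b_i)\geq0$. The \emph{box} with \emph{roots} $b_i$ and \emph{size} $L$ is
$$B=\{x\in X\mid x_i \text{ is a descendant of } b_i\text{ for all } i\}.$$
It is the disjoint union of the \emph{layers}
$$B_t=\{x\in B\mid h_i(x)=h(b_i)+t_i\text{ for all }i\},\qquad t\in\Delta_L.$$
The \emph{margin} of $B_t$ is $\min_i t_i$. The $i$-th \emph{corner} of $B$ is the layer $C_i=B_{Le_i}$.
\end{definition}

Every layer has $\prod q^{t_i}=q^L$ vertices. On $C_i$ all coordinates except the $i$-th are equal to their roots. To \emph{enlarge} $B$ in direction $a$ is to replace $b_a$ by its parent, which increases the size by one. Single vertices are the boxes of size $0$. Any two boxes can be made equal by repeated enlargement, and direction $i$ is not needed if their $i$-th roots agree.

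\begin{lemma}\label{lem:count}
Let $B$ be a box of size $L$.
\begin{enumerate}
\item The $r$-neighborhood in $X$ of a layer of margin $r$ has at most $(2r+1)^dq^L$ vertices.
\item Fix $s$ and let $L\to\infty$. The proportion of $B$ lying in layers of margin at least $s$ tends to $1$, and the proportion lying in $X^k$ tends to $1/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge starting in a layer of positive margin stays in $B$ and changes each $t_i$ by at most one. This gives (1). The first proportion in (2) is $|\Delta_{L-ds}|/|\Delta_L|$, where $|\Delta_L|=\binom{L+d-1}{d-1}$. For the second, translation by $e_1-e_2$ keeps all but $o(|\Delta_L|)$ points of $\Delta_L$ inside $\Delta_L$. The residues of $t_1$ modulo $k$ are therefore asymptotically equally frequent.
\end{proof}

\begin{lemma}\label{lem:connect}
Any two vertices of a box of size $L$ are joined inside the box by a path of length at most $4L$. The inclusion $X^k\to X$ is a quasi-isometry.
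\end{lemma}

\begin{proof}
From a vertex of $B_t$ we reach $C_1$ in $L-t_1$ steps, each increasing $h_1$. From there we reach any prescribed vertex of $C_2$ in $L$ steps, each decreasing $h_1$. This proves the first claim.

Two vertices $x,y\in X^k$ at distance $n$ in $X$ lie in the box of size $dn$ whose roots are the $n$-th ancestors of the $x_i$. After at most $2k$ enlargements, both $h(b_1)$ and $L$ are multiples of $k$. The paths just described then split into edges of $X^k$, so $\dist_{X^k}(x,y)\leq4(dn+2k)$. Conversely, $n\leq k\dist_{X^k}(x,y)$, and every vertex of $X$ is within $k$ of $X^k$.
\end{proof}

Given a box, we let $c_1,\dots,c_d$ denote independent random vertices, with $c_i$ uniform in $C_i$.

\begin{lemma}\label{lem:paths}
There are random paths $\gamma_1,\dots,\gamma_d$ in $B$, of nonrandom lengths and with a common final vertex, such that $\gamma_i(0)=c_i$ and $\gamma_i(n)$ is uniform in a layer of margin at least $\lfloor n/d\rfloor$.
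\end{lemma}

\begin{proof}
For $t\in\Delta_L$, let $x(t)$ be the vertex of $B_t$ whose $i$-th coordinate is an ancestor of the $i$-th coordinate of $c_i$, for every $i$. Then $x(t)$ is uniform in $B_t$ and $x(Le_i)=c_i$. Moving one unit between two entries of $t$ moves $x(t)$ along an edge.

Fix $t^*\in\Delta_L$ with all entries at least $\lfloor L/d\rfloor$. To go from $Le_i$ to $t^*$, cycle through the indices $a\neq i$, moving one unit from $t_i$ to $t_a$ whenever $t_a<t_a^*$. There are at most $L$ moves in all, and fewer than $d$ in each cycle. So after $n$ moves every entry is at least $\lfloor n/d\rfloor$. Let $\gamma_i$ be the path traced by $x(t)$.
\end{proof}

\begin{observation}\label{obs:couple}
Let $B'$ be the enlargement of $B$ in a direction $a\neq i$. Then uniform vertices $c_i$ and $c_i'$ of their $i$-th corners can be coupled so that they are always adjacent.
\end{observation}

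To obtain $c_i'$, replace the $a$-th coordinate of $c_i$ by its parent and the $i$-th by a uniformly chosen child.

\section{Corners and quasi-isometries}\label{sec:proof}

Let $f:X\to X$ be a quasi-isometry, with coordinates $f_j:X\to T$. Choose $g:X\to X$ and an integer $K\geq1$ such that $f$ and $g$ are $K$-Lipschitz, and $gf$ and $fg$ move points at most $K$. The fibers of $f$ and $g$ then have at most $M$ points, where $M$ bounds the cardinality of a $K$-ball in $X$. Unless stated otherwise, constants depend only on $d$, $q$ and $K$. This includes those implied by $O(\cdot)$.

\subsection{Images of layers}
We first show that no $f_j$ can concentrate an inner layer at one vertex.

\begin{lemma}\label{lem:thin}
There is $\theta\in(0,1)$ such that, if $x$ is uniform in a layer $B_t$ of margin $r$, then
$$\Prob(f_j(x)=v)=O(\theta^r)\qquad\text{for all $j$ and all $v\in T$}.$$
\end{lemma}

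\begin{proof}
We may assume $r\geq K$. Put $m=\lfloor (r-K)/(4K)\rfloor$ and $S=B_t\cap f_j^{-1}(v)$. There are $q^m$ vertices of $T$ with the same $m$-th ancestor as $v$. Substitute each of them for the $j$-th coordinate of each point of $f(S)$. Since that coordinate is constant on $f(S)$, we get a set $Y\subset X$ of exactly $q^m|f(S)|$ points.

Each point of $Y$ shares a box of size $m$ with a point of $f(S)$. By Lemma \ref{lem:connect}, $g(Y)$ lies within $4Km+K\leq r$ of $S$. Lemma \ref{lem:count}(1) now gives
$$q^m|S|/M^2\leq |g(Y)|\leq(2r+1)^dq^L.$$
Thus $|S|/q^L\leq M^2(2r+1)^dq^{-m}$, which decays exponentially in $r$.
\end{proof}

\subsection{Images of corners}
For $0<\alpha\leq1$, call a set $S\subset C_i$ \emph{$(j,\alpha)$-spread} if
$$\Prob(c_i\in S \text{ and } f_j(c_i)=v)\leq\alpha\qquad\text{for all }v\in T.$$
The main point of the proof is that two corners cannot both be spread out in the same tree.

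\begin{lemma}\label{lem:median}
There is $\epsilon>0$ such that, in any box, if $i\neq i'$ and the sets $S\subset C_i$ and $S'\subset C_{i'}$ are both $(j,\alpha)$-spread, then
$$\Prob(c_i\in S)\,\Prob(c_{i'}\in S')=O(\alpha^\epsilon).$$
\end{lemma}

\begin{proof}
Assume that $S$ is nonempty, and let $v\in T$ minimize $\sum_{x\in S}\dist(v,f_j(x))$. No component of $T\setminus\{v\}$ contains $f_j(x)$ for more than half of the $x\in S$, since otherwise a step into that component would decrease the sum. So for every $w\in T$, the geodesic from $f_j(x)$ to $w$ contains $v$ for at least half of the $x\in S$. By independence, the event
$$c_i\in S,\qquad c_{i'}\in S',\qquad v\in[f_j(c_i),f_j(c_{i'})]$$
has probability at least $\frac12\Prob(c_i\in S)\Prob(c_{i'}\in S')$.

Let $E$ be the event that $c_i\in S$ and some $f_j(\gamma_i(n))$ is within $K$ of $v$. Define $E'$ in the same way using $i'$ and $S'$. Together $\gamma_i$ and $\gamma_{i'}$ join $c_i$ to $c_{i'}$, and their images in the tree $T$ have steps of length at most $K$. The displayed event is therefore contained in $E\cup E'$.

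Let $N\geq0$ be an integer. If $E$ occurs with $n<N$, then $f_j(c_i)$ is within $KN$ of $v$. For $n\geq N$ we use Lemmas \ref{lem:paths} and \ref{lem:thin}. This gives
$$\Prob(E)\leq(q+2)^{KN}\alpha+\sum_{n\geq N}O(\theta^{n/d})=(q+2)^{KN}\alpha+O(\theta^{N/d}),$$
and the same bound holds for $E'$. Take the largest $N$ with $(q+2)^{KN}\leq\alpha^{-1/2}$. Both terms are then $O(\alpha^\epsilon)$ for a fixed $\epsilon>0$.
\end{proof}

Call a quantity attached to boxes of size $L$ \emph{negligible} if it is $O(\lambda^L)$ for a constant $\lambda\in(0,1)$.

\begin{lemma}\label{lem:perm}
There is a permutation $\sigma$ of $\{1,\dots,d\}$, independent of the box, such that $\max_v\Prob(f_{\sigma(i)}(c_i)=v)$ is negligible for every $i$.
\end{lemma}

\begin{proof}
Boxes of bounded size affect only the implied constant, so let $B$ have large size $L$. Put $\alpha=q^{-L/(2d)}$ and
$$S_{ij}=\{x\in C_i\mid \Prob(f_j(c_i)=f_j(x))\leq\alpha\},\qquad p_{ij}=\Prob(c_i\in S_{ij}).$$
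The set $S_{ij}$ is $(j,\alpha)$-spread, and $f_j$ takes at most $1/\alpha$ values on $C_i\setminus S_{ij}$. So at most $M\alpha^{-d}=Mq^{L/2}$ vertices of $C_i$ lie in no $S_{ij}$, and
\begin{equation}\label{eq:rows}
\sum_j p_{ij}\geq1-Mq^{-L/2}.
\end{equation}
For each $i$ we can thus choose $\sigma_B(i)$ with $p_{i,\sigma_B(i)}\geq1/(2d)$. By Lemma \ref{lem:median}, all other entries in column $\sigma_B(i)$ of the matrix $(p_{ij})$ are negligible. As $L$ is large, $\sigma_B$ is injective, hence a permutation. Therefore $p_{ij}$ is negligible whenever $j\neq\sigma_B(i)$, and by \eqref{eq:rows} so is $1-p_{i,\sigma_B(i)}$. It follows that
$$\max_v\Prob(f_{\sigma_B(i)}(c_i)=v)\leq\alpha+1-p_{i,\sigma_B(i)}$$
is negligible.

Now let $B'$ be the enlargement of $B$ in direction $a$. Take $i\neq a$ and $j=\sigma_B(i)$. By Observation \ref{obs:couple},
$$\Prob(f_j(c_i')=v)\leq\Prob(\dist(f_j(c_i),v)\leq K),$$
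which is negligible uniformly in $v$. If $j=\sigma_{B'}(i')$ with $i'\neq i$, then two entire corners of $B'$ are $(j,\beta)$-spread with $\beta$ negligible. For large $L$ this contradicts Lemma \ref{lem:median}. So the permutations $\sigma_{B'}$ and $\sigma_B$ agree at every $i\neq a$, and hence are equal. Any two boxes have a common enlargement, so all large boxes give the same permutation.
\end{proof}

\subsection{From corners to coordinates}
Since negligible errors are summable over $L$, we can pass from random vertices to arbitrary ones.

\begin{proposition}\label{prop:product}
If $x,y\in X$ and $x_i=y_i$, then $\dist(f_{\sigma(i)}(x),f_{\sigma(i)}(y))=O(1)$.
\end{proposition}

\begin{proof}
Put $j=\sigma(i)$. Let $H\subset T$ be one of the two sides of an edge, and set $\mu_B(H)=\Prob(f_j(c_i)\in H)$ for each box $B$. Enlarge $B$ to $B'$ in a direction other than $i$, and couple $c_i$ and $c_i'$ as in Observation \ref{obs:couple}. Their images under $f_j$ can lie on opposite sides of the edge only if $f_j(c_i)$ is within $K$ of it. By Lemma \ref{lem:perm}, $|\mu_B(H)-\mu_{B'}(H)|$ is negligible, uniformly in $H$. Summing a geometric series, we find a constant $L_0$ with the following property: starting from a box of size $L_0$, any sequence of enlargements in directions other than $i$ changes $\mu_B(H)$ by less than $1/2$.

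Enlarge $\{x\}$ and $\{y\}$ in such a direction to boxes $B_x$ and $B_y$ of size $L_0$. Their $i$-th roots agree, so they have a common enlargement that does not use direction $i$. Hence
$$|\mu_{B_x}(H)-\mu_{B_y}(H)|<1\qquad\text{for every }H,$$
and no edge of $T$ separates $f_j(B_x)$ from $f_j(B_y)$. These sets lie in the balls of radius $4KL_0$ about $f_j(x)$ and $f_j(y)$. Disjoint balls in a tree are separated by an edge, so $\dist(f_j(x),f_j(y))\leq8KL_0$.
\end{proof}

\begin{proposition}\label{prop:height}
For every $i$, the function $h_{\sigma(i)}\circ f-h_i$ is bounded on $X$, with a bound depending on $f$.
\end{proposition}

\begin{proof}
Put $j=\sigma(i)$ and $u=h_j\circ f$. Suppose that $h_i(x)=h_i(y)$, and let $z\in X$ be $x$ with its $i$-th coordinate replaced by $y_i$. Proposition \ref{prop:product} gives $u(z)=u(y)+O(1)$. It also shows that $f(z)$ and $f(x)$ are within $O(1)$ in every coordinate except possibly the $j$-th. Since heights sum to zero, $u(z)=u(x)+O(1)$ as well. Thus
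$$u=\psi\circ h_i+O(1)$$
for some $\psi:\Z\to\Z$. As $u$ is $K$-Lipschitz, $\psi(n+1)-\psi(n)=O(1)$.

Given $m\leq n$, take a box $B$ of size $n-m$ with $h(b_i)=m$. Then $m\leq h_i\leq n$ on $B$, and $h_i=n$ on $C_i$. Since $B$ is connected, Observation \ref{obs:tree} shows that $f_j(B)$ descends from one vertex of height $\min_{[m,n]}\psi-O(1)$. So $f_j$ takes $O(q^{\psi(n)-\min_{[m,n]}\psi})$ values on $C_i$. By Proposition \ref{prop:product}, every other coordinate of $f$ takes $O(1)$ values there. But $|f(C_i)|\geq q^{n-m}/M$, so
$$\psi(n)-\min_{[m,n]}\psi\geq n-m-O(1).$$
If the minimum is attained at $p$, the same inequality for $[m,p]$ gives $p-m=O(1)$. The minimum is therefore $\psi(m)+O(1)$, and we have proved that
\begin{equation}\label{eq:lower}
u(y)-u(x)\geq h_i(y)-h_i(x)-O(1)\qquad\text{whenever }h_i(y)\geq h_i(x).
\end{equation}

For the opposite bound, choose $x,y$ with $h_i(x)=m$, $h_i(y)=n$ and $\dist(x,y)=n-m$. Everything above applies also to $g$, with its own permutation. If $u(y)\geq u(x)$, apply \eqref{eq:lower} to $g$, the index $j$ and the points $f(x),f(y)$. Since heights are $1$-Lipschitz, we get
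$$u(y)-u(x)\leq\dist(gf(x),gf(y))+O(1)\leq n-m+O(1).$$
This is trivially true if $u(y)<u(x)$. Hence $\psi(n)-\psi(m)=n-m+O(1)$ for all $m\leq n$, and $\psi(n)-n$ is bounded.
\end{proof}

\subsection{Counting boxes}
It remains to compare the density of $X^k$ with the sizes of boxes.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The graphs are quasi-isometric by Lemma \ref{lem:connect}. Suppose that there is a bilipschitz equivalence $X\to X^k$. Following it by the inclusion gives an injective quasi-isometry $f:X\to X$ with image $X^k$. By Proposition \ref{prop:height}, after precomposing $f$ with a permutation of the coordinates, there is an integer $r$ such that
$$|h_i(f(x))-h_i(x)|\leq r\qquad\text{for all $x$ and $i$}.$$
Put $R=r+K$. For each $L\geq dR$ choose a box $B$ of size $L$, with roots $b_i$, and let
$$U=\{x\in X\mid h_i(x)\geq h(b_i)+R\text{ for all }i\}.$$
Grouping its points by their ancestors at the heights $h(b_i)+R$ partitions $U$ into boxes of size $L-dR$. Each such box $B'$ is connected, and $h_i\geq h(b_i)+K$ on $f(B')$. By Observation \ref{obs:tree}, all points of $f_i(B')$ have the same ancestor at height $h(b_i)$. So $f(B')$ is either contained in $B$ or disjoint from it. Since $f$ is injective,
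$$|f(U)\cap B|=n_L\,|\Delta_{L-dR}|\,q^{L-dR}$$
for some integer $n_L$.

On the other hand, $f(U)\cap B$ is a subset of $X^k\cap B$, and it contains every point of $X^k\cap B$ whose layer has margin at least $R+r$. By Lemma \ref{lem:count}(2),
$$|f(U)\cap B|=\left(\tfrac1k+o(1)\right)|\Delta_L|\,q^L\qquad\text{as }L\to\infty.$$
Since $|\Delta_{L-dR}|/|\Delta_L|\to1$, the integers $n_L$ converge to $q^{dR}/k$. Thus $k$ divides $q^{dR}$, and every prime factor of $k$ divides $q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $d=n+1$, a prime $q\geq n$, and $k=q+1$. By Section \ref{sec:BNW}, $\Gamma_d(q)$ is of type $F_n$. Its finite index subgroup $\Gamma_d^k(q)$ is also of type $F_n$, and the inclusion is a quasi-isometry. By Lemma \ref{lem:connect}, a word metric on the subgroup is then bilipschitz equivalent to the metric of $X^k$. Theorem \ref{thm:main} shows that the two groups are not bilipschitz equivalent.
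\end{proof}

\end{document}
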